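\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\leads}{\rightsquigarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\title{Gradient flows within plane fields on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic vector field tangent to a plane field on a four-manifold vanishes
along a surface. We determine which surfaces occur when the vector field is a
gradient, answering a question of Etnyre and Ghrist. Up to a homotopy of the
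plane field and the addition of null-homologous tori, the only restrictions are
a homological identity and adjunction formulae. The construction also shows
that a closed four-manifold has a Morse--Bott function whose critical set is a
union of tori if and only if its Euler characteristic vanishes. Thus the
graph-manifold obstruction of dimension three disappears. A minimal genus
problem takes its place. Many hyperbolic four-manifolds carry gradient flows
within plane fields; some four-manifolds carry oriented plane fields, none of
which contains a nondegenerate gradient; and for given Euler classes the answer
can depend on the smooth structure.

\medskip
\noindent{\bf keywords:} Gradient flows, plane fields, four-manifolds,
Morse--Bott functions, round handles, adjunction inequality.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\eta$ be a plane field on a closed manifold $M$. A mechanical system whose
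velocity is confined to $\eta$ can be steered down a potential only if $\eta$
contains a gradient field. Etnyre and Ghrist \cite{EG} showed that in dimension
three this is a severe demand. The fixed points of a nondegenerate gradient
field in $\eta$ form a link, this link is the set of cores of a round handle
decomposition, and so, by the work of Morgan \cite{Mor}, an irreducible $M$ must
be a graph manifold. In particular $M$ cannot be hyperbolic.

At the end of their paper they ask what restrictions govern the fixed set in
higher codimension. They single out plane fields on four-manifolds, where the
fixed set is a surface, and ask about its genera. We answer this question.

Let $M$ be a closed connected oriented four-manifold and $\eta$ an oriented
plane field. Write
\[
 a=e(\eta),\qquad b=e(TM/\eta)
\]
for the Euler classes, identified with their Poincar\'e duals. Each fixed
surface of a nondegenerate gradient field\footnote{See
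Definition~\ref{nondeg}.} in $\eta$ is transverse to $\eta$, hence oriented, and
has an index $0$, $1$ or $2$.

\medskip
\noindent{\bf Theorem:} {\em
Let $S_1,\dots,S_m\subset M$ be disjoint closed connected oriented surfaces,
labelled by indices $i_j\in\{0,1,2\}$. The plane field $\eta$ is homotopic to
one containing a nondegenerate gradient field whose fixed set consists of the
$S_j$, with these orientations and indices, and finitely many null-homologous
tori, if and only if
\begin{equation}\label{adj}
 a=\sum_j(-1)^{i_j}[S_j],\qquad \chi(S_j)=b\cdot S_j \ \text{ for all } j,\qquad
 S_j\cdot S_j=0\ \text{ if } i_j=1 .
\end{equation}}

The necessity of \eqref{adj} is elementary. The content of the theorem is that
nothing else is required: the surfaces may be knotted and linked in any way, and
the fundamental group is arbitrary. If we forget the plane field, the same
construction gives a decomposition theorem.

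\medskip
\noindent{\bf Theorem:} {\em
A closed connected four-manifold admits a Morse--Bott function all of whose
critical components are tori if and only if its Euler characteristic is zero.}
\medskip

Both theorems concern critical sets of codimension two, and the analogue of the
second in dimension three is false by Morgan's theorem.

By the first theorem, the existence of a gradient field in a homotopy class of
plane fields is a question about the genera of embedded surfaces. In
\S\ref{sec6} we use this in both directions.

\medskip
\noindent{\bf Corollary:} {\em
If $b^+(M),b^-(M)\ge2$ and $M$ has an oriented plane field, then it has one
containing a nondegenerate gradient field. This applies to every closed oriented
hyperbolic four-manifold with $\chi\in\{8,12,16,\dots\}$.}

\medskip
\noindent{\bf Theorem:} {\em
There is a closed four-manifold which has oriented plane fields, none of which
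contains a nondegenerate gradient field. There is also a pair of Euler classes
$(a,b)$ on the topological $K3$ manifold which is realized by a plane field with
a nondegenerate gradient in the standard smooth structure, but not in an exotic
one.}
\medskip

We know of no earlier work on the four-dimensional question. The closest results
concern critical circles: Asimov \cite{Asi} proved that manifolds of dimension
at least four with $\chi=0$ have round handle decompositions, and Baykur and
Sunukjian \cite{BS} related round handles to logarithmic transforms of
four-manifolds. For the counterpart of \cite{EG} for Reeb flows see \cite{GHS}.
Several ideas below are borrowed. The handle slide in Proposition~\ref{cap}, and
the trade of a critical point for a circle and another point in
Proposition~\ref{invariant}, are Asimov's. Disjoint transversals to a flow were
used by Wilson \cite{Wil} to house his plugs. The plan of solving a problem
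outside some holes and then filling the holes follows Thurston \cite{Thu} and
Eliashberg and Mishachev \cite{EM}.

The paper is arranged as follows. In \S\ref{sec2} we translate the problem into
Morse--Bott theory and derive \eqref{adj}. In \S\ref{sec3} we build
$S^1\times D^3$ out of two torus handles, and use it to fill holes with circular
symmetry. In \S\ref{sec4} we reduce the general problem to such holes. The first
two theorems are proved in \S\ref{sec5} and the applications in \S\ref{sec6}. Our
existence results allow a homotopy of the plane field and give no bound on the
number of tori; we return to the first point in \S\ref{sec7}.

\subsection{Plane fields on four-manifolds}

Everything is smooth. By the theorem of Dold and Whitney \cite{DW}, an oriented
four-plane bundle over a closed connected oriented four-manifold is determined
by $w_2$, $e$ and $p_1$. Hence a pair $a,b\in H^2(M;\Z)$ consists of the Euler
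classes of an oriented plane field exactly when
\begin{equation}\label{euler}
 a+b\equiv w_2(M) \pmod 2,\qquad a\cdot b=\chi(M),\qquad a^2+b^2=3\sigma(M).
\end{equation}
Equivalently, $c_\pm=a\pm b$ are integral lifts of $w_2(M)$ with
$c_\pm^2=3\sigma\pm2\chi$, and every such pair $c_\pm$ arises; see \cite{HH}.

We also use two facts from homotopy theory. The Grassmannian of oriented planes
in $\R^4$ is $S^2\times S^2$, so its fourth homotopy group is
$\Z/2\oplus\Z/2$. The Stiefel manifold of two-frames in $\R^4$ is
$S^3\times S^2$; it is simply connected, and on a generator of its second
homotopy group the orthogonal plane bundle has Euler number $\pm2$.

\section{Fixed surfaces}\label{sec2}

\begin{dfn}\label{nondeg}
A vector field tangent to $\eta$ is {\em nondegenerate} if, as a section of
$\eta$, it is transverse to the zero section. We say that $\eta$ {\em carries a
gradient} if it contains a nondegenerate vector field which is the gradient of a
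function for some Riemannian metric.
\end{dfn}

Nondegeneracy is an open and dense condition on sections of $\eta$. For a
gradient field it means that the fixed set is a transversally hyperbolic
surface, as the next lemma shows. This is also what nondegeneracy amounts to for
the gradient fields of \cite{EG}.

\begin{dfn}
A function $f$ and a plane field $\eta$ on a four-manifold are {\em compatible}
if $f$ is Morse--Bott, its critical set is a surface $S$ transverse to $\eta$,
and $df|_\eta\ne0$ away from $S$.
\end{dfn}

\begin{lemma}\label{compatible}
The gradient of $f$ for some metric is a nondegenerate section of $\eta$ if and
only if $f$ and $\eta$ are compatible.
\end{lemma}

\begin{proof}
Let $X=\nabla f$ be a nondegenerate section of $\eta$, with zero set $S$. At
$p\in S$ the linearization of $X$ is self-adjoint, with kernel $T_pS$ and image
$\eta_p$. So $\eta_p=(T_pS)^\perp$ and the Hessian is nondegenerate on $\eta_p$.
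Away from $S$ we have $df(X)>0$.

Conversely, suppose that $f$ and $\eta$ are compatible. We look for a complement
to $\eta$ contained in $\ker df$. Away from $S$ one exists locally because
$df|_\eta\neq0$. Near a point of $S$ choose coordinates $(s_1,s_2,x,y)$ with
$f=c\pm x^2\pm y^2$, and take the span of $\del_{s_1},\del_{s_2}$. Complements
to $\eta$ form an affine bundle, and lying in $\ker df$ is an affine condition,
so a partition of unity gives a global complement. For a metric making it
orthogonal to $\eta$, the field $\nabla f$ lies in $\eta$. It is nondegenerate
since the Hessian has rank two along $S$.
\end{proof}

\begin{prop}\label{necessary}
Let $M$ be closed and oriented, and let $\eta$ be oriented. The components $S_j$
of the fixed set of a nondegenerate gradient field in $\eta$ satisfy
\eqref{adj}. Consequently
\begin{equation}\label{conseq}
 a\cdot S_j=S_j\cdot S_j,\qquad \sum_j(-1)^{i_j}\chi(S_j)=\chi(M).
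\end{equation}
\end{prop}

\begin{proof}
Along $S_j$ the plane field $\eta$ is the normal bundle and $TM/\eta$ is the
tangent bundle. This gives $\chi(S_j)=b\cdot S_j$ and
$a\cdot S_j=S_j\cdot S_j$. The determinant of the Hessian on $\eta$ has sign
$(-1)^{i_j}$, so the oriented zero set of the section is
$\sum(-1)^{i_j}S_j$, and it represents $a$. If $i_j=1$, the Hessian splits the
normal bundle into two line bundles, so $S_j\cdot S_j=0$. The last identity
follows from $a\cdot b=\chi(M)$.
\end{proof}

In particular the genus of a fixed surface is determined by its homology class,
and a null-homologous fixed surface is a torus.

\begin{rem}\label{patch}
We shall construct compatible plane fields in the following way. Away from the
critical set, a compatible $\eta$ meets the level sets of $f$ in a line field.
The planes which meet $\ker df$ in a given line form an affine space. So suppose
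that $\eta$ is given, compatible with $f$, near a closed set containing the
critical set. Suppose also that $V$ is a nowhere zero vector field on the
regular set, tangent to the levels, which spans $\eta\cap\ker df$ near that
closed set. Then $\eta$ extends to a compatible plane field containing $V$,
oriented on the regular set by an upward vector followed by $V$. Between two
levels bounding a product region, any homotopy of nowhere zero vector fields on
the level can serve as $V$.
\end{rem}

\section{Torus handles}\label{sec3}

A {\em torus handle} is $T^2\times D^2$ with the function $\pm x^2\pm y^2$; its
index is the number of minus signs. It has a standard compatible plane field,
tangent to the discs. The corresponding field $V$ is the Hamiltonian field of the
function on the disc, or its negative. A handle of index one is attached along
neighborhoods of two tori in a level set, and there $V$ is transverse to the
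tori.

In dimension three, a ball cannot be assembled from round handles. The following
proposition says that this obstruction disappears after multiplication by a
circle.

\begin{prop}\label{cap}
There is a Morse--Bott function $f_Q$ on $Q=S^1\times D^3$ which attains its
maximum exactly on $\del Q$, has no critical points there, and whose critical
set consists of two tori. It is compatible with an oriented plane field
$\eta_Q$.
\end{prop}

\begin{proof}
We first recall Asimov's slide, in dimension three or four. A round $1$-handle
attached along two circles $\gamma,\gamma'$ consists of a $1$-handle joining
them, followed by a $2$-handle attached along the band sum of $\gamma$ and
$\gamma'$ over the $1$-handle. Suppose that $\gamma'$ bounds an embedded disc in
the boundary, disjoint from $\gamma$. Then the attaching circle of the $2$-handle
slides across this disc and back off the $1$-handle. So the round handle may be
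replaced by a $2$-handle attached along a parallel copy of $\gamma$ and a
disjoint $1$-handle, with one foot near $\gamma$ and the other on $\gamma'$.

Start with the handle $T^2\times D^2$ of index zero. Let $(\theta,\vartheta)$ be
coordinates on $T^2$ and $\varphi$ the angle on $\del D^2$. In the boundary $T^3$
put $T_1=\{\varphi=0\}$. Take an unknot in a small ball disjoint from $T_1$,
with tubular neighborhood $S^1\times\Delta$, and put
$T_2=S^1\times\del\Delta$. Attach a torus handle of index one along $T_1$ and
$T_2$, matching the $\theta$-circles of $T_1$ with the circles $S^1\times\{*\}$,
and the $\vartheta$-circles with the circles $\{*\}\times\del\Delta$. Orient
$\del\Delta$ so that the result $Q'$ is orientable.

We claim that $Q'\cong S^1\times D^3$. The second handle is the product of $S^1$
with a three-dimensional round $1$-handle, attached along a $\vartheta$-circle
and along $\del\Delta$. Perform the slide across $\Delta$ and multiply it by
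$S^1$. The handle is replaced by two disjoint pieces, $S^1\times h^2$ and
$S^1\times h^1$, where $h^2$ and $h^1$ are three-dimensional handles. The handle
$h^2$ is attached to the solid torus $S^1_\vartheta\times D^2$ along a longitude.
Hence
\[
 (T^2\times D^2)\cup(S^1\times h^2)\cong S^1\times D^3 .
\]
The piece $S^1\times h^1$ is a four-dimensional round $1$-handle. It is attached
to this $S^1\times D^3$ along a circle $S^1\times\{*\}$ and along an unknot in a
disjoint ball. A second slide replaces it by a $2$-handle along
$S^1\times\{*\}$ and a disjoint $1$-handle. Whatever its framing, the $2$-handle
turns $S^1\times D^3$ into $D^4$. Since $Q'$ is orientable, the $1$-handle then
produces $S^1\times D^3$. The two torus handles define the function $f_Q$.

It remains to find the plane field. On the first handle take the standard one,
with $V=\del_\varphi$ on $T^3$. Along a closed connected oriented surface in an
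oriented three-manifold, two nowhere zero vector fields are homotopic if their
orthogonal plane bundles have the same Euler number. This number is zero for
$\del_\varphi$, and it is zero for a field transverse to a torus. Thus
$\del_\varphi$ is homotopic on $T^3$ to a field which agrees, near $T_1\cup T_2$,
with the standard field of the second handle. Use this homotopy as $V$ in a
collar of $T^3$. Use the standard field in the second handle, and elsewhere
transport $V$ upward by a gradient-like flow which preserves the family of
levels and is tangent to the discs of the handle. The line fields agree where
both are defined, and Remark~\ref{patch} gives $\eta_Q$.
\end{proof}

Let $V_Q$ be the resulting vector field on $\del Q=S^1\times S^2$. Identify the
tangent spaces of $Q$ with the quaternions $\mathbb H$ by the frame
$(\del_\theta,\del_x,\del_y,\del_z)$, where $\theta$ is now the coordinate on the
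factor $S^1$ of $Q$.

\begin{lemma}\label{boundary}
Let $V$ be a nowhere zero vector field tangent to $S^1\times S^2$. Suppose
that, as a map to $\mathbb H$, it is independent of $\theta$ and is odd under the
antipodal map of $S^2$. Then $V$ is homotopic to $V_Q$ through nowhere zero
tangent fields.
\end{lemma}

\begin{proof}
Normalize both fields to unit length, and let $n$ be the outward unit normal.
The assignment $V\mapsto Vn^{-1}$ identifies unit tangent fields on $\del Q$ with
maps from $\del Q$ to the sphere of imaginary unit quaternions. For an oriented
plane with oriented orthonormal basis $(u,v)$, the quaternion $vu^{-1}$ does not
depend on the basis. The plane field spanned by $(n,V_Q)$ is homotopic to
$\eta_Q|_{\del Q}$, so $V_Qn^{-1}$ extends over $Q$. Since $Q\simeq S^1$, it is
null-homotopic. The map $Vn^{-1}$ factors through an even map $S^2\to S^2$. An
even map has degree zero, so $Vn^{-1}$ is null-homotopic too.
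\end{proof}

We can now fill any hole whose boundary data have circular symmetry. Let
$B=D^2\times[0,1]$, with coordinates $(x,y,t)$.

\begin{prop}\label{invariant}
Let $F$ be a function defined near $\del B$ with $\del_tF>0$. There are a
function $f$ and a compatible oriented plane field $\eta$ on $S^1\times B$ such
that all critical components of $f$ are tori, and such that near the boundary
$f=F$ and $\eta=\mathrm{span}(\del_x,\del_t)$.
\end{prop}

\begin{proof}
Extend $F$ to a Morse function on $B$. We first remove its saddle points. Near a
point of index one write $F=c+\rho^2-z^2$ in cylindrical coordinates, and replace
this by
\[
 c+\rho^2-z^2+k(\rho^2)\,\omega(z).
\]
Here $\omega$ is an even bump function, equal to $1$ near $0$ and nonincreasing
in $|z|$. The function $k\ge0$ on $[0,\infty)$ has small support, $k'(0)<-1$,
and $k'=-1$ at exactly one point, where $k''>0$. Critical points of the new
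function lie in $\{z=0\}$. They are a nondegenerate maximum at the origin and a
circle, whose normal Hessian in the $(\rho,z)$-planes has index one. Treat points
of index two in the same way, using $-F$. Now the critical set of $F$ consists of
local extrema and saddle circles.

On the regular set of $F$, choose a section $V_0$ of the oriented plane bundle
$\ker dF$ as follows. Near $\del B$ let $V_0=\del_x-(\del_xF/\del_tF)\del_t$. Near
a saddle circle let $V_0$ be the Hamiltonian field of $F$ in the
$(\rho,z)$-planes. Near an extremum choose Morse coordinates $(u_1,u_2,u_3)$ and
let $V_0$ generate the rotation about the $u_3$-axis. Extend $V_0$ so that it is
transverse to the zero section. Its zero set $\Lambda$ is an oriented
one-manifold, made of circles and of arcs which end at the extrema.

Two ends of $\Lambda$ arrive at each extremum. Both correspond to zeros of index
$+1$ on the small level spheres, so both are oriented in the direction of
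increasing $F$. Hence both ends point away from a minimum, and both point toward
a maximum. The closure of $\Lambda$ is therefore a union of circles along each of
which minima and maxima alternate. Each of these circles which meets an extremum
contains an even number of arcs. So we can give each component of $\Lambda$ a
sign, in such a way that the two ends at every extremum have opposite signs.
Choose a function $h$ on $B$ which has these signs on $\Lambda$, vanishes near
$\del B$ and near the saddle circles, and equals $\pm u_3$ near each extremum.

Pull $F$ back to $S^1\times B$ and put
\[
 V=V_0+h\,\del_\theta .
\]
This field is tangent to the levels and nowhere zero on the regular set. The
saddle circles have become critical tori, and near them $V$ spans the
characteristic line field of the plane field $\mathrm{span}(\del_\rho,\del_z)$,
which is compatible with $F$ there.

Each extremum has become a critical circle. On the boundary of a small
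neighborhood $S^1\times D^3$ of this circle, $V$ satisfies the hypothesis of
Lemma~\ref{boundary}. Replace the function in this neighborhood by an affine
function of $f_Q$, increasing for a minimum and decreasing for a maximum, and use
the plane field $\eta_Q$ there. In a collar, interpolate between $V_Q$ and $V$ by
the homotopy of Lemma~\ref{boundary}. Remark~\ref{patch} completes the
construction.
\end{proof}

\section{Barriers and gradients}\label{sec4}

We shall make a function increase along a given vector field by letting it jump
downward across finitely many transverse discs. In this section we show that
such jumps can be repaired with critical tori.

Let $C=[0,1]^3$ and $P=C\times[0,1]$. Let $x$ be the first coordinate on $C$ and
$t$ the coordinate on the interval, and put
$\eta_0=\mathrm{span}(\del_x,\del_t)$.

\begin{dfn}\label{filling}
Let $g,g'$ be functions on $C$ with $g<g'$ on $\del C$. We write $g\leads g'$ if
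there are a function $f$ and a compatible oriented plane field $\eta$ on $P$ such
that:
\begin{enumerate}
\item[(i)] $f(\cdot,0)=g$ and $f(\cdot,1)=g'$;
\item[(ii)] near $\del P$ we have $\del_tf>0$ and $\eta=\eta_0$;
\item[(iii)] all critical components of $f$ are tori;
\item[(iv)] $\eta$ is homotopic to $\eta_0$ relative to a neighborhood of
$\del P$.
\end{enumerate}
\end{dfn}

Any function with $\del_tf>0$ is compatible with any plane field containing
$\del_t$. In particular,
\begin{equation}\label{raise}
 g<g'\ \text{ on } C\quad\Longrightarrow\quad g\leads g' .
\end{equation}
Moreover, if $g\leads g'$, then $f$ can be chosen to agree near $\del P$ with any
prescribed function satisfying (i) and $\del_tf>0$. Near $\del C\times[0,1]$
interpolate with a cutoff independent of $t$. Near $t=0$ the two functions differ
by $O(t)$, so we can interpolate with a cutoff $\mu(t)$ for which $t\mu'(t)$ is
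small; likewise near $t=1$. Both operations preserve $\del_tf>0$. The same
patching shows that $\leads$ is transitive.

\begin{lemma}\label{lower}
Let $U\cong S^1\times D^2$ be a solid torus in the interior of $C$. Suppose that
$g'\le g$, that $g'=g$ outside a compact subset of $\inte U$, and that $g$ and
$g'$ are $S^1$-invariant on $U$. Then $g\leads g'+\delta$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Put $\eps=\delta/3$. We first construct $(f,\eta)$ from $g$ to $g'+\eps$
satisfying (i)--(iii). All maps from a solid torus to $S^2$ are homotopic. Hence
$\del_x$ is homotopic, through nowhere zero fields on $C$ and relative to a
neighborhood of $\del C$, to a field $W$ which near $U$ is the first coordinate
field of the factor $D^2$.

Divide $P$ into three slabs. In the first, let $f$ increase in $t$ from $g$ to
$g+\eps/3$, and let $\eta$ be spanned by $\del_t$ and the homotopy from $\del_x$
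to $W$. In the third, let $f$ increase from $g'+2\eps/3$ to $g'+\eps$, and reverse
the homotopy. In the middle slab $C\times I$, put
$\eta=\mathrm{span}(W,\del_t)$ outside $U\times I$ and near its boundary. On that
same region $f$ can be chosen with $\del_tf>0$, with the correct values on the two
faces, and $S^1$-invariant near $\del(U\times I)$. Fill in $U\times I$ by
Proposition~\ref{invariant}.

The resulting plane field differs from $\eta_0$ by an element
$e\in\pi_4(S^2\times S^2)$. We remove this error by making it twice. First pass
from $g$ to $g'+\eps$ as above. Next pass from $g'+\eps$ to $g+2\eps$ by
\eqref{raise}, which applies because $g'\le g$. Finally pass from $g+2\eps$ to
$g'+3\eps$ by the first construction, with $2\eps$ added to the function. The
plane field on the union differs from $\eta_0$ by $2e=0$.
\end{proof}

Thus a function may be raised freely, and may be lowered wherever it has circular
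symmetry. These two moves suffice.

\begin{prop}\label{barrier}
If $g<g'$ on $\del C$, then $g\leads g'$.
\end{prop}

\begin{proof}
Choose $\delta>0$ and an open neighborhood $O_\del$ of $\del C$ on which
$g'-g>10\delta$. Choose a constant $A$ with $A\le g$ and $A+10\delta\le g'$ on
$C$. Subdivide $C$ by a cubical grid so fine that $g$ varies by less than
$\delta$ on every cube of twice the mesh size. For $-1\le m\le3$, let $K_m$ be the
union of $\del C$ and all cells of dimension at most $m$, and put
$\beta_m=(7-2m)\delta$.

\medskip
\noindent{\em Claim:} For every open set $O\supset K_m$ there is a function $g_m$
with
\[
 g\leads g_m,\qquad g_m\le g+\beta_m\ \text{ on } C,\qquad
 g_m\le A+\beta_m\ \text{ outside } O .
\]

For $m=-1$ and $O=O_\del$ the claim gives $g_{-1}<g'$ on $C$, and the proposition
follows from \eqref{raise}. We prove the claim by descending induction. For $m=3$
take $g_3=g+\delta$. Assume the claim for some $m\ge0$, and let
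$O\supset K_{m-1}$ be given.

\medskip
\noindent{\em Step 1: boxes.} For each $m$-cell $\sigma\not\subset\del C$, choose
concentric closed $m$-cubes $\sigma''\subset\inte\sigma'$ and
$\sigma'\subset\inte\sigma$, with $\sigma\setminus\inte\sigma''\subset O$. (If
$m=0$, all three are the same point.) Let $D$ be a small $(3-m)$-disc normal to
$\sigma$, and put $B_\sigma=\sigma'\times D$. Take the discs so small that the
boxes $B_\sigma$ are disjoint, lie in $\inte C$, meet $K_m$ only in
$\sigma'\times\{0\}$, and satisfy
$(\sigma'\setminus\inte\sigma'')\times D\subset O$. We may also assume that $g$
varies by less than $\delta$ on each box.

\medskip
\noindent{\em Step 2: solid tori.} In each box we choose a solid torus
$U\subset\inte B_\sigma$ and functions $\nu:D\to[0,1]$ and $\psi:U\to[0,1]$ with
the following properties. The function $\nu$ has compact support in $\inte D$ and
equals $1$ near $0$. Regarded as functions on $U$, both $\nu$ and $\psi$ are
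$S^1$-invariant, and $\psi\nu$ has compact support in $\inte U$. Finally,
$\sigma''\times\supp\nu$ lies in $U$, and $\psi=1$ on it. There are four cases.
\begin{itemize}
\item[$m=3$:] Let $U\subset\inte\sigma'$ be a solid torus whose interior contains
the cube $\sigma''$. Take $\nu=1$ and let $\psi$ be an invariant bump function on
$U$.
\item[$m=2$:] Let $U=R\times I$, where $R\subset\inte\sigma'$ is an annulus whose
interior contains the square $\sigma''$, and $I\subset\inte D$ is an interval
around $0$. Let $\nu$ be a bump function on $I$ and $\psi$ an invariant bump
function on $R$.
\item[$m=1$:] Let $U=I\times R$, where $I\subset\inte\sigma'$ is an interval whose
interior contains $\sigma''$, and $R\subset\inte D$ is an annulus whose interior
contains $0$. Let $\nu$ be an invariant bump function on $R$ and $\psi$ a bump
function on $I$.
\item[$m=0$:] Let $U\subset\inte D$ be a solid torus whose interior contains $0$.
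Let $\nu$ be an invariant bump function on $U$, and take $\psi=1$.
\end{itemize}

\noindent{\em Step 3: raising and lowering.} There is an open set
$O'\supset K_m$ such that
\[
 O'\subset O\cup\bigcup_\sigma B_\sigma,\qquad
 \nu=1\ \text{ on } O'\cap B_\sigma\ \text{ for each }\sigma .
\]
Apply the inductive hypothesis to $O'$ to obtain $g_m$. Put $A'=A+\beta_m$ and
$H_\sigma=\max(0,\max_{B_\sigma}g_m-A')$. Then $g_m\le A'+H_\sigma\nu$ on
$B_\sigma$. Choose $\kappa:B_\sigma\to[0,1]$ with compact support in the interior
of the box and equal to $1$ on $U$. On each box define
\[
 \tilde g=(1-\kappa)g_m+\kappa\,(A'+H_\sigma\nu),\qquad
 \hat g=\tilde g-H_\sigma\psi\nu ,
\]
and put $\tilde g=\hat g=g_m$ elsewhere. Since $\tilde g\ge g_m$, we have
$g_m\leads\tilde g+\delta/2$ by \eqref{raise}. Both $\tilde g$ and $\hat g$ are
invariant on each $U$. Applying Lemma~\ref{lower} to one box at a time gives
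$\tilde g+\delta/2\leads\hat g+\delta$. Set $g_{m-1}=\hat g+\delta$.

On $B_\sigma$ we have
\[
 \hat g\le A'+H_\sigma=\max\bigl(A',\max\nolimits_{B_\sigma}g_m\bigr)
 \le g+\beta_m+\delta .
\]
Hence $g_{m-1}\le g+\beta_{m-1}$ on $C$. Now consider a point outside $O$. If it
lies in no box, then it is outside $O'$, so $\hat g=g_m\le A'$ there. Otherwise it
lies in some $\sigma''\times D$. Where $\nu>0$ we then have $\kappa=\psi=1$ and
$\hat g=A'$. Where $\nu=0$ we have $g_m\le A'$, so $\hat g\le A'$. In every case
$g_{m-1}\le A+\beta_{m-1}$, which proves the claim.
\end{proof}

\begin{rem}
Step 2 works because in a three-dimensional barrier every cell has a tangent or a
normal space of dimension at least two. For an edge in a two-dimensional barrier
this fails. This is the second place, after Proposition~\ref{cap}, where the
argument breaks down on three-manifolds, as it must.
\end{rem}

We now pass to closed manifolds. No orientability is needed.

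\begin{thm}\label{extension}
Let $X$ be a vector field on a closed four-manifold $M$ whose zero set is a closed
surface $S$, possibly empty. Let $f_0$ be a Morse--Bott function near $S$, with
critical set $S$, such that $Xf_0>0$ on a punctured neighborhood of $S$. Then
there is a Morse--Bott function $f$ on $M$, equal to $f_0$ near $S$, whose other
critical components are tori, each contained in a ball.

If in addition $X$ lies in a plane field $\eta$ transverse to $S$, then $f$ can be
chosen compatible with a plane field homotopic to $\eta$ relative to a
neighborhood of $S$.
\end{thm}

\begin{proof}
Extend the germ of $f_0$ to any function $F_0$ on $M$. The set
$Z=\{XF_0\le0\}\setminus S$ is compact. Choose finitely many flow boxes
$C\times[0,T]$ in $M\setminus S$, with $X=\del_t$ in each. In each box choose
functions $\phi\ge0$ on $C$ and $w\ge0$ on $[0,T]$, compactly supported in the
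interiors. Make these choices so that at every point of $Z$ some product $\phi w$
is positive.

We place disjoint transverse discs in the boxes, one box at a time. A flow line
$\{p\}\times[0,T]$ meets the discs already placed in finitely many points. So we
can write $\phi=\sum_l\phi_l$, with $\phi_l\ge0$ supported in the interior of a
small cube $C_l\subset C$, and choose distinct heights $\tau_l\in(0,T)$ for which
the discs $C_l\times\{\tau_l\}$ miss all the earlier discs. Define
\[
 u_l(p,t)=\phi_l(p)\int_0^tw\quad(t<\tau_l),\qquad
 u_l(p,t)=-\phi_l(p)\int_t^Tw\quad(t>\tau_l),
\]
and extend $u_l$ by zero outside the box. This function is smooth except for a
jump across a compact subset of the interior of its disc, and $Xu_l=\phi_lw$ off
the disc. For a large constant $N$, the function
\[
 F=F_0+N\sum u_l\qquad\text{(summed over all boxes and all } l)
\]
equals $f_0$ near $S$ and satisfies $XF>0$ away from $S$ and the discs.

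Thicken the discs along the flow to disjoint slabs, each a copy of $P$. Near the
boundary of a slab, $F$ is smooth and $\del_tF>0$. In particular its values
$g,g'$ on the two faces satisfy $g<g'$ on $\del C$. By Proposition~\ref{barrier}
and the remark after Definition~\ref{filling}, we can replace $F$ inside each slab
by a Morse--Bott function whose critical components are tori. This gives $f$.

Suppose that $X$ lies in $\eta$. The slabs are contractible, so we may first
homotope $\eta$ near them, through plane fields containing $X$, until
$\eta=\eta_0$ on each slab. Outside the slabs $\eta$ is compatible with $f$, since
$Xf>0$ away from $S$. Inside the slabs use the plane fields of
Definition~\ref{filling}. By condition (iv) the homotopy class is unchanged.
\end{proof}

\section{The surface of singularities}\label{sec5}

We can now prove the first two theorems of the introduction.

\begin{thm}\label{main}
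Let $\eta$ be an oriented plane field on a closed connected oriented
four-manifold $M$. Let $S_1,\dots,S_m$ be disjoint closed connected oriented
surfaces in $M$, with indices $i_j\in\{0,1,2\}$. The following are equivalent.
\begin{enumerate}
\item[(1)] The conditions \eqref{adj} hold.
\item[(2)] The plane field $\eta$ is homotopic to one containing a nondegenerate
gradient field whose fixed set consists of the $S_j$, with the given orientations
and indices, and finitely many null-homologous tori.
\end{enumerate}
In particular, $\eta$ is homotopic to a plane field carrying a gradient if and
only if $M$ contains a system of surfaces satisfying \eqref{adj}.
\end{thm}

\begin{proof}
That (2) implies (1) follows from Proposition~\ref{necessary}. Assume (1). Put
$S=\bigcup S_j$, fix a metric, and let $E_j\subset TM|_{S_j}$ be the oriented
normal bundle. Define a symmetric involution $A_j$ of $E_j$ as follows. It is the
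identity if $i_j=0$ and minus the identity if $i_j=2$. If $i_j=1$, then $E_j$ is
trivial because $S_j\cdot S_j=0$, and we take a reflection. On a tubular
neighborhood of $S_j$ put $f_0(v)=\frac12\langle A_jv,v\rangle$.

Since $\sum(-1)^{i_j}[S_j]$ is dual to $e(\eta)$, there is a section $Y$ of
$\eta$, transverse to the zero section, which vanishes exactly on $S$ and whose
derivative $dY:E_j\to\eta|_{S_j}$ has sign $(-1)^{i_j}$. Regard $\eta$ as an
abstract bundle, and compare two monomorphisms $\eta|_{S_j}\to TM|_{S_j}$: the
inclusion, and $A_j\circ(dY)^{-1}$. The second maps $\eta$ onto $E_j$ and
preserves orientation. The quotient bundles of the two monomorphisms have Euler
numbers $b\cdot S_j$ and $\chi(S_j)$, and these are equal.

Monomorphisms are sections of a bundle whose fiber is homotopy equivalent to
$S^3\times S^2$. Over the surface $S_j$, the only obstruction to a homotopy
between two of them is an integer. Twice this integer is, up to sign, the
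difference of the Euler numbers of the quotients. So our two monomorphisms are
homotopic. Extend these homotopies over $M$, starting from the inclusion of
$\eta$, and let $\iota:\eta\to TM$ be the final monomorphism.

The plane field $\iota(\eta)$ is homotopic to $\eta$ and equals $E_j$ along
$S_j$. It contains the vector field $X=\iota(Y)$, which vanishes exactly on $S$
and has normal linearization $A_j$. Hence $Xf_0=|v|^2+O(|v|^3)$ near $S$. Now
apply Theorem~\ref{extension} and Lemma~\ref{compatible}.
\end{proof}

\begin{thm}\label{morsebott}
Let $M$ be a closed connected four-manifold. Let $f_0$ be the germ of a
Morse--Bott function along a closed surface $S=\bigcup S_j$, with critical set
$S$ and indices $i_j$. Then $f_0$ extends to a Morse--Bott function on $M$ whose
other critical components are tori if and only if
\[
 \sum_j(-1)^{i_j}\chi(S_j)=\chi(M).
\]
In particular, $M$ has a Morse--Bott function whose critical set is a union of
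tori if and only if $\chi(M)=0$.
\end{thm}

\begin{proof}
A generic perturbation of a gradient of $f_0$ has zeros of total index
$\sum(-1)^{i_j}\chi(S_j)$ near $S$. A critical torus contributes zero to such a
sum, so necessity follows from the Poincar\'e--Hopf theorem. Conversely, the
complement of a tubular neighborhood of $S$ is connected. By Hopf's theorem, the
stated equality allows us to extend the gradient of $f_0$ over this complement
without zeros. Apply Theorem~\ref{extension}.
\end{proof}

\section{Flexible and rigid plane fields}\label{sec6}

In this section $M$ is closed, connected and oriented, and all plane fields are
oriented.

\subsection{Flexibility}

Taking no surfaces in Theorem~\ref{main}, we see that every plane field with
$a=0$ is homotopic to one carrying a gradient. This includes the plane fields
spanned by two vectors of a framing. So $Y\times S^1$ has a gradient flow within
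a plane field for every closed oriented three-manifold $Y$, hyperbolic or not.

A second source of flexibility is the failure of an inequality of Thurston type.
This recalls the overtwisted contact structures of \cite{EG}. For a connected
surface $\Sigma$, write $\chi_-(\Sigma)=\max(0,-\chi(\Sigma))$.

\begin{prop}\label{flexible}
Suppose that $M$ contains a closed connected oriented surface $\Sigma$ with
\[
 \Sigma\cdot\Sigma=0,\qquad a\cdot\Sigma=0,\qquad |b\cdot\Sigma|>\chi_-(\Sigma).
\]
Then $\eta$ is homotopic to a plane field carrying a gradient.
\end{prop}

\begin{proof}
Orient $\Sigma$ so that $b\cdot\Sigma<0$. Represent $a$ by a connected surface
$R$. Since $a\cdot\Sigma=0$, we may tube $R$ along arcs in $\Sigma$ to make it
disjoint from a neighborhood $\Sigma\times D^2$.

For every $N\ge1$, this neighborhood contains two disjoint connected surfaces
$\Sigma',\Sigma''$, each in the class $N[\Sigma]$ and with Euler characteristic at
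least $-N\chi_-(\Sigma)$. If $\Sigma$ is a sphere, tube together $N$ parallel
copies. Otherwise choose a map $\phi:\Sigma\to S^1$ which is onto on $\pi_1$, and
use the cyclic covers $\{(p,z):z^N=r\phi(p)\}$ for two values of $r\in(0,1)$.

Let $S_1$ be $R$ tubed to $\Sigma'$, with index $0$. Let $S_2=\Sigma''$, with
index $1$. Then $[S_1]-[S_2]=a$ and $S_2\cdot S_2=0$. For large $N$ we have
$\chi(S_j)\ge b\cdot S_j$ for $j=1,2$. Also $a\cdot S_j=S_j\cdot S_j$, and $a+b$ is
characteristic, so $b\cdot S_j$ is even. We can therefore add trivial handles to
$S_j$ until $\chi(S_j)=b\cdot S_j$. Now Theorem~\ref{main} applies.
\end{proof}

\begin{cor}\label{large}
If $b^+(M),b^-(M)\ge2$, the following are equivalent:
\begin{enumerate}
\item[(1)] $M$ has an oriented plane field carrying a gradient;
\item[(2)] $M$ has an oriented plane field;
\item[(3)] $\sigma+\chi\equiv\sigma-\chi\equiv0\pmod4$.
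\end{enumerate}
\end{cor}

\begin{proof}
A characteristic vector has square congruent to $\sigma$ modulo $8$. Applied to
$c_\pm$, this shows that (2) implies (3).

Assume (3). The intersection lattice is unimodular with $b^\pm\ge2$, so it has a
totally isotropic direct summand with basis $e,e'$. Represent $e$ by a connected
surface $\Sigma$, and fix an even integer $\beta>\chi_-(\Sigma)$. Any integral lift
of $w_2$ pairs evenly with $e$ and $e'$. By adding even classes, we find lifts
$c_\pm$ with
\[
 c_\pm\cdot e=\pm\beta,\qquad c_\pm\cdot e'=2 .
\]
Adding $2ke'$ to $c_\pm$ preserves these equations and changes the square by $8k$.
By (3) we can thus arrange that $c_\pm^2=3\sigma\pm2\chi$. A plane field with
$a\pm b=c_\pm$ has $a\cdot\Sigma=0$ and $b\cdot\Sigma=\beta$. So (1) follows from
Proposition~\ref{flexible}.
\end{proof}

A closed oriented hyperbolic four-manifold has $\sigma=0$ and $b_2\ge\chi-2$. If
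$\chi\ge8$ is divisible by $4$, Corollary~\ref{large} applies, and we obtain the
corollary stated in the introduction. On some manifolds every homotopy class is
realized.

\begin{cor}
For $k\ge3$, every oriented plane field on $\#^k(S^2\times S^2)$ is homotopic to
one carrying a gradient.
\end{cor}

\begin{proof}
We have $a^2+b^2=0$ and $a\cdot b\neq0$, so $a$ and $b$ are linearly independent.
The rational hyperplane $a^\perp$ contains a hyperbolic plane, so it is spanned by
isotropic vectors. Hence there is a primitive isotropic class $e$ with
$a\cdot e=0$ and $b\cdot e\ne0$. By a theorem of Wall \cite{Wal}, every primitive
class in this manifold is represented by an embedded sphere. Apply
Proposition~\ref{flexible}.
\end{proof}

\subsection{Rigidity}

In the other direction, \eqref{adj} may demand surfaces of smaller genus than $M$
contains. The fundamental group can already prevent this.

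\begin{ex}
Let $M=\Sigma_g\times T^2$ with $g\ge2$. By \eqref{euler} there is a plane field
with $a=2[\Sigma_g\times\{*\}]$ and $b=0$. All fixed surfaces of a nondegenerate
gradient in such a plane field would be tori. A torus maps to $\Sigma_g$ with
degree zero, so tori cannot represent $a$. No plane field with these Euler classes
carries a gradient.
\end{ex}

The same mechanism can exclude all plane fields at once. Recall that a fake
projective plane \cite{Mum} is an aspherical complex surface with the Betti
numbers of $\mathbb{CP}^2$.

\begin{thm}
Let $\Pi$ be a fake projective plane, and put $M=\Pi\#\Pi\#(S^1\times S^3)$. Then
$M$ has oriented plane fields, but none of them carries a gradient.
\end{thm}

\begin{proof}
We have $\chi=\sigma=2$, and the intersection form is
$\langle1\rangle\oplus\langle1\rangle$. The characteristic vectors $(3,1)$ and
$(1,1)$ have squares $3\sigma+2\chi$ and $3\sigma-2\chi$, so oriented plane fields
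exist.

Suppose that one of them carries a gradient. The form is definite, so a fixed
surface of index one represents a torsion class and is a torus. By \eqref{conseq},
the Euler characteristics of the remaining fixed surfaces add up to $2$. One of
them is therefore a sphere $S$. Since $b\cdot S=2$, it is nonzero in rational
homology. But the collapsing map from $M$ to the aspherical space $\Pi\vee\Pi$ is
an isomorphism on $H_2$, so every sphere in $M$ is null-homologous.
\end{proof}

Finally, the obstruction detects smooth structures. We use the adjunction
inequality \cite{KM,MST}: if $b^+>1$, if $\kappa$ is a Seiberg--Witten basic class,
and if $S$ is a closed connected oriented surface of genus $g\ge1$ with
$S\cdot S\ge0$, then
\[
 2g-2\ge S\cdot S+|\kappa\cdot S| .
\]

\begin{thm}
There are a smooth four-manifold $M'$, a homeomorphism $h:M'\to K3$, and an
oriented plane field on $K3$ carrying a gradient, with Euler classes $(a,b)$, such
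that the following holds. The manifold $M'$ has oriented plane fields with Euler
classes $(h^*a,h^*b)$, and none of them carries a gradient.
\end{thm}

\begin{proof}
The Kummer surface contains sixteen disjoint spheres of square $-2$. Let $a$ be
the sum of twelve of them, and put $b=-a$. Then $a+b=0$, $a\cdot b=24$ and
$a^2+b^2=-48$, so \eqref{euler} holds. With index $0$, the twelve spheres satisfy
\eqref{adj}. By Theorem~\ref{main} there is a plane field on $K3$ with these Euler
classes which carries a gradient.

Let $M'$ be obtained from $K3$ by knot surgery on an elliptic fiber, using the
trefoil. Fintushel and Stern \cite{FS} show that $M'$ is homeomorphic to $K3$ and
that its basic classes are $0$ and $\pm2T$, where $T$ is the fiber class, which is
primitive and isotropic. The isometry group of the $K3$ lattice acts transitively
on primitive isotropic vectors, and these span the lattice. By Freedman's theorem
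\cite{Fre}, we can therefore choose the homeomorphism $h$ so that $a'=h^*a$
satisfies $a'\cdot T\ne0$. The pair $(a',-a')$ satisfies \eqref{euler} on $M'$.

Suppose that a plane field with these Euler classes carries a gradient, and let
$S$ be a fixed surface, of genus $g$. By \eqref{adj} and \eqref{conseq},
\[
 2g-2=a'\cdot S=S\cdot S .
\]
If $g\ge1$, the adjunction inequality gives $T\cdot S=0$. If $g=0$, then $S$ is a
sphere of square $-2$, and the reflection $x\mapsto x+(x\cdot S)[S]$ is induced by
a diffeomorphism. It must permute the basic classes, so it sends $T$ to $\pm T$.
As $[S]$ is not proportional to $T$, we again get $T\cdot S=0$. Summing over the
fixed surfaces with signs gives $a'\cdot T=0$, a contradiction.
\end{proof}

\section{Two questions}\label{sec7}

Theorem~\ref{main} allows the plane field to move in its homotopy class, and our
construction does not preserve integrability. Does every homotopy class which
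satisfies \eqref{adj} for some system of surfaces contain a {\em foliation}
carrying a gradient? In dimension three such a foliation is taut \cite{EG}. (The
further assertion in \cite{EG} that the manifold must fiber over the circle needs
an additional hypothesis. The weak stable foliation of the unit tangent bundle of
a closed hyperbolic surface is transverse to the circle fibers. For a metric
making the fibers orthogonal to the leaves, it contains the gradient of any Morse
function pulled back from the base. That manifold is not a surface bundle.)

Second, our exotic example fixes the Euler classes. Are there two homeomorphic
four-manifolds, exactly one of which has an oriented plane field carrying a
gradient? By Corollary~\ref{large}, such a pair must have $b^+\le1$ or
$b^-\le1$.

\end{document}
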